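# Beyond general linear position: sharp uncertainty and spark bounds for finite Gabor systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malikiosis proved that almost every window on $\mathbb Z_N$ generates a Gabor frame in general linear position. Equivalently, the short-time Fourier transform of a nonzero signal has at most $N-1$ zeros. For every $N$ and every set $S$, we determine the maximal number of zeros for signals supported in $S$: it is the same as for the Fourier transform. This proves the extremal part of a conjecture of Krahmer, Pfander and Rashkov. We show that the full conjecture is false for infinitely many cyclic groups. Finally, on every abelian group of order $N\ge2$, almost every Gabor frame has spark at least $N/2+2$. This bound is attained, and the constant $1/2$ is asymptotically optimal.

## 1. Introduction

Let $G$ be an abelian group of order $N$. For $f,g\in\mathbb C^G$ and $(k,\chi)\in G\times\widehat G$, put
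$$\pi(k,\chi)g(s)=\chi(s)g(s-k),\qquad V_gf(k,\chi)=\langle f,\pi(k,\chi)g\rangle,\qquad \hat f(\chi)=\langle f,\chi\rangle .$$
Write $\|f\|_0=|\operatorname{supp}f|$. For $G=\mathbb Z_N$ we put $\omega=e^{2\pi i/N}$ and identify $\lambda\in\mathbb Z_N$ with the character $s\mapsto\omega^{\lambda s}$.

The *spark* of a family of vectors is the size of its smallest linearly dependent subfamily. Let $\operatorname{sp}(G)$ be the largest spark of a Gabor frame $(\pi(k,\chi)g)_{k,\chi}$. Since minors are polynomials in $g$, this value is attained for almost every $g$. General linear position means spark $N+1$.

### Previous results

Lawrence, Pfander and Walnut [LPW] proved $\operatorname{sp}(\mathbb Z_N)=N+1$ for prime $N$, and Malikiosis [M1] proved it for all $N$. Equivalently, for almost every $g$,
$$\|V_gf\|_0\ge N^2-N+1\qquad\text{for all }f\neq0. \tag{1}$$
Explicit windows with this property appear in [M1], in [ABHLS] (periodized Gaussians, $N$ odd), and in [Li] (windows that also do phase retrieval).

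Inequality (1) ignores the support of $f$. Define
$$\mathcal F=\{(\|f\|_0,\|\hat f\|_0):f\ne0\},\qquad \mathcal F_g=\{(\|f\|_0,\ \|V_gf\|_0-N^2+N):f\ne0\}.$$
Krahmer, Pfander and Rashkov [KPR, §4] conjectured that $\mathcal F_g=\mathcal F$ for almost every $g$, and proved this for prime $N$. For cyclic groups, Malikiosis [M2, §5] proved $\mathcal F\subseteq\mathcal F_g$ for almost every $g$. He left open the reverse inclusion, which is the one that would strengthen (1).

Malikiosis also proved that $\operatorname{sp}(G)\le N$ for every non-cyclic $G$ [M2]. So both (1) and the conjecture fail for these groups. I know of no earlier lower bound for $\operatorname{sp}(G)$ that is linear in $N$ and holds for all abelian groups.

### New results

For nonempty $S\subseteq\mathbb Z_N$, let
$$\theta(S)=\min\{\|\hat h\|_0:\ h\neq0,\ \operatorname{supp}h\subseteq S\}.$$
Let $g_t$ be the window defined by $\hat g_t(n)=t^{n^2}$ for $0\le n<N$. Call $\tau\in\mathbb C$ *admissible* if it is transcendental or has degree greater than $N(N-1)^2$ over $\mathbb Q(\omega)$. For example, when $N\ge4$, the number $e^{2\pi i/(N-1)^4}$ has degree $(N-1)^3\varphi(N-1)$ over $\mathbb Q(\omega)$ and is admissible, as observed in [M1].

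**Theorem A.** *Let $N\ge1$. For almost every $g\in\mathbb C^{\mathbb Z_N}$, and for $g=g_\tau$ with $\tau$ admissible, every nonempty $S\subseteq\mathbb Z_N$ satisfies*
$$\min\{\|V_gf\|_0:\ f\ne0,\ \operatorname{supp}f\subseteq S\}=N^2-N+\theta(S). \tag{2}$$
*For no window and no $S$ is the left side larger than the right side.*

The main theorem of [M1] is the case $S=\mathbb Z_N$. For every other $S$ we have $\theta(S)\ge2$, so (2) is strictly stronger than (1). Theorem A also shows that $\mathcal F_g$ and $\mathcal F$ have the same minimal elements in the coordinatewise order.

**Corollary.** *Let $g$ be as in Theorem A.*

1. *Let $\|f\|_0=m\geq1$. Let $d_1$ be the largest divisor of $N$ with $d_1\le m$, and $d_2$ the smallest with $d_2\ge m$. Then*
$$\|V_gf\|_0\ \ge\ N^2-N+\frac{N(d_1+d_2-m)}{d_1d_2}\ \ge\ N^2-N+\frac Nm .$$
2. *The rows indexed by $S$ in the $N\times N^2$ Gabor matrix have all maximal minors nonzero if and only if the same holds in the $N\times N$ Fourier matrix. In particular, a signal supported in a given interval of $m$ points is determined by any $m$ of its Gabor coefficients.*

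*Proof.* Meshulam [Me] proved that $\theta(S)\ge N(d_1+d_2-m)/(d_1d_2)$ when $|S|=m$. The second inequality in part 1 is equivalent to $(m-d_1)(d_2-m)\ge0$. In part 2, by (2), both conditions say that $\theta(S)\ge N-|S|+1$. For an interval, the Fourier minors are nonzero multiples of Vandermonde determinants with distinct nodes. ∎

Although its extremal part is true, the conjecture itself is false for cyclic groups.

**Theorem B.** *Let $q\ge11$ be prime and put $M=q+3$. Let $a>M^2$ and $b>aM(M+1)$ be primes, and let $N=3qab$. Then, for almost every window $g$ on $\mathbb Z_N$,*
$$(aM,\ bM-1)\in\mathcal F_g\setminus\mathcal F .$$

One may take $(q,a,b)=(11,197,65537)$.

The last theorem extends the theorem of [M1] to all finite abelian groups, with an unavoidable loss of a factor $2$.

**Theorem C.** *Every abelian group $G$ of order $N\ge2$ satisfies*
$$\operatorname{sp}(G)\ge N/2+2 .$$
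*Equality holds for $G=\mathbb Z_2^d$ with $1\le d\le4$. For $G=\mathbb Z_2^d\times\mathbb Z_{2^d-2}$ with $d\geq2$, we have*
$$\operatorname{sp}(G)\le \tfrac12\big(N+1+\sqrt{N+1}\big).$$
*Consequently $\liminf_{|G|\to\infty}\operatorname{sp}(G)/|G|=1/2$.*

The proofs of Theorems A and C are self-contained. The proof of Theorem B uses two classical inequalities for $f\ne0$:

- $\|f\|_0\|\hat f\|_0\ge N$ on $\mathbb Z_N$ (Donoho–Stark [DS]);
- $\|f\|_0+\|\hat f\|_0\ge p+1$ on $\mathbb Z_p$ for prime $p$ (Tao [T]).

## 2. Proof of Theorem A

We show that, as $t\to0$, the span of any $r\le N$ time-frequency shifts of $g_t$ converges to the span of $r$ distinct characters.

The quadratic weight and the use of rearrangement and Vandermonde determinants come from [M1], which treats one square determinant at a time. The new step is to compare all maximal minors of a rectangular matrix, which identifies the limit of its column space. The assignment in the following lemma is a form of the circular parking rule of Konheim and Weiss [KW].

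Write $[n]$ for the representative of $n\in\mathbb Z_N$ in $\{0,\dots,N-1\}$.

**Lemma 1.** *Let $\lambda_1,\dots,\lambda_r\in\mathbb Z_N$, with repetitions allowed and $1\le r\le N$. For an injection $\sigma:\{1,\dots,r\}\to\mathbb Z_N$, put*
$$c(\sigma)=\sum_i[\sigma(i)-\lambda_i]^2 .$$
*There are pairwise disjoint, possibly empty, cyclic intervals $B_\lambda\subseteq\mathbb Z_N$ such that $\sigma$ minimizes $c$ if and only if $\sigma(\{i:\lambda_i=\lambda\})=B_\lambda$ for every $\lambda$.*

*Proof.* Let $l(j)=\#\{i:\lambda_i\equiv j \bmod N\}$ and $E(j)=\sum_{0\le n<j}(l(n)-1)$. Then $E(j+N)=E(j)+r-N\le E(j)$.

Choose $u$ minimizing $E$ on $\{0,\dots,N-1\}$. We claim that $E(u+N)\le E(j)$ for $u\le j\le u+N$. For $j<N$ we have $E(u+N)\le E(u)\le E(j)$. For $j\ge N$ the claim follows from $E(u)\le E(j-N)$.

The lemma is invariant under translation, so we may assume $u=0$. The claim then reads $\sum_{j\le n<N}l(n)\le N-j$. Relabel so that $0\le\lambda_1\le\dots\le\lambda_r\le N-1$ as integers. It follows that
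$$\lambda_j+r-j\le N-1\qquad(1\le j\le r).$$
Define
$$p_i=\max_{j\le i}(\lambda_j+i-j).$$
Then $\lambda_i\le p_i\le N-1$ and $p_{i+1}=\max(p_i+1,\lambda_{i+1})$. Thus the $p_i$ increase strictly, and $p_{i+1}=p_i+1$ whenever $\lambda_{i+1}=\lambda_i$. The sets $B_\lambda=\{p_i:\lambda_i=\lambda\}$ are therefore disjoint intervals, with $B_\lambda\subseteq\{\lambda,\dots,N-1\}$.

Given $\sigma$, the integers $a_i=\lambda_i+[\sigma(i)-\lambda_i]$ are distinct, and $a_i\ge\lambda_i$. List them in increasing order as $b_1<\dots<b_r$. Since $a_j,\dots,a_r\ge\lambda_j$, we have $b_j\ge\lambda_j$. Hence $b_i\ge\lambda_j+i-j$ for all $j\le i$, that is, $b_i\ge p_i$. Consequently
$$c(\sigma)=\sum_i(a_i-\lambda_i)^2\ \ge\ \sum_i(b_i-\lambda_i)^2\ \ge\ \sum_i(p_i-\lambda_i)^2 .$$

To see the first inequality, suppose $\lambda_i<\lambda_j$ and $a_i>a_j$. Exchanging $a_i$ and $a_j$ lowers the sum by $2(a_i-a_j)(\lambda_j-\lambda_i)>0$. So the inequality holds, with equality exactly when $\{a_i:\lambda_i=\lambda\}=\{b_i:\lambda_i=\lambda\}$ for every $\lambda$. The second inequality is an equality exactly when $b_i=p_i$ for all $i$. Both are equalities exactly for the injections described in the lemma. ∎

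For $\Lambda\subseteq\mathbb Z_N^2$, let $\Gamma_\Lambda(g)$ be the matrix with columns $\pi(k,\lambda)g$, $(k,\lambda)\in\Lambda$. Let $\Gamma_{S,\Lambda}(g)$ be its submatrix with rows in $S$.

**Proposition 2.** *For each $\Lambda\subseteq\mathbb Z_N^2$ with $|\Lambda|\le N$, there is a set $P(\Lambda)\subseteq\mathbb Z_N$ of size $|\Lambda|$ with the following property. For almost every $g$, and for $g=g_\tau$ with $\tau$ admissible,*
$$\operatorname{rank}\Gamma_{S,\Lambda}(g)\ \ge\ \operatorname{rank}\,(\omega^{sp})_{s\in S,\ p\in P(\Lambda)}\qquad\text{for all }S\subseteq\mathbb Z_N. \tag{3}$$

*Proof.* Write $\Lambda=\{(k_i,\lambda_i):1\le i\le r\}$, where we may assume $r\geq1$. Apply Lemma 1 to the $\lambda_i$. Let $c_0=\min c$ and $P=P(\Lambda)=\bigcup_\lambda B_\lambda$.

The Fourier transforms of the columns of $\Gamma_\Lambda(g_t)$ form the $N\times r$ matrix
$$D(t)=\Big(\omega^{-k_i(n-\lambda_i)}\,t^{[n-\lambda_i]^2}\Big)_{n\in\mathbb Z_N,\ 1\le i\le r}.$$
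For $|R|=r$, let $D_R(t)$ be the submatrix with rows in $R$. The terms of $\det D_R(t)$ correspond to injections $\sigma$ with image $R$, and the term of $\sigma$ has degree $c(\sigma)$. By Lemma 1,
$$\det D_R(t)=O(t^{c_0+1})\qquad(R\ne P,\ t\to0).$$
Again by Lemma 1, $\det D_P(t)=\gamma t^{c_0}+O(t^{c_0+1})$, where
$$\gamma=\pm\prod_\lambda\det\big(\omega^{-k_i(n-\lambda)}\big)_{n\in B_\lambda,\ i:\,\lambda_i=\lambda}.$$
In each factor, $B_\lambda$ is a cyclic interval and the $k_i$ are distinct. So each factor is a root of unity times a nonzero Vandermonde determinant, and $\gamma\neq0$.

For small $t\neq0$, consider $D(t)D_P(t)^{-1}$. Its rows indexed by $P$ form the identity matrix. By Cramer's rule, every other entry has the form $\pm\det D_R(t)/\det D_P(t)$ with $R\ne P$, and so tends to $0$. Applying the inverse Fourier transform gives
$$\lim_{t\to0}\Gamma_\Lambda(g_t)D_P(t)^{-1}=\frac1N(\omega^{sp})_{s\in\mathbb Z_N,\ p\in P}. \tag{4}$$

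Fix $S$, and let $\rho$ be the right side of (3). Restrict (4) to the rows in $S$. Rank is lower semicontinuous, so $\operatorname{rank}\Gamma_{S,\Lambda}(g_t)\ge\rho$ for small $t\ne0$. Hence some $\rho\times\rho$ minor of $\Gamma_{S,\Lambda}(g_t)$ is a nonzero polynomial in $t$.

This polynomial has coefficients in $\mathbb Q(\omega)$ and degree at most $N(N-1)^2$, so it does not vanish at an admissible $\tau$. The same minor of $\Gamma_{S,\Lambda}(g)$ is then a nonzero polynomial in $g$, so it vanishes only on a null set. There are finitely many $S$, which completes the proof. ∎

*Proof of Theorem A.* Let $g$ satisfy (3) for all of the finitely many $\Lambda$. Let $f\ne0$ be supported in $S$, and let $Z$ be the zero set of $V_gf$. Choose $\Lambda\subseteq Z$ with $|\Lambda|=\min(|Z|,N)$.

The vector $f|_S$ is orthogonal to the columns of $\Gamma_{S,\Lambda}(g)$, so this matrix has rank less than $|S|$. By (3), some $h\neq0$ supported in $S$ is orthogonal to all characters in $P(\Lambda)$. Thus $\hat h$ has at least $|\Lambda|$ zeros, and
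$$|\Lambda|\le N-\theta(S)<N.$$
Hence $\Lambda=Z$, and $\|V_gf\|_0\ge N^2-N+\theta(S)$.

For the opposite inequality, let $g$ be arbitrary. If $g(s)=0$ for some $s\in S$, then $V_g\delta_s(0,\cdot)=0$, so $\|V_g\delta_s\|_0\le N^2-N$. Otherwise take $h$ attaining $\theta(S)$, and put $f=h/\bar g$ on $S$ and $f=0$ elsewhere. Then $V_gf(0,\cdot)=\hat h$ has $N-\theta(S)$ zeros. ∎

## 3. Proof of Theorem B

Identify $\mathbb Z_N$ and its dual with $\mathbb Z_a\times\mathbb Z_b\times K$, where $K=\mathbb Z_3\times\mathbb Z_q$.

The example combines two signals with disjoint supports and disjoint spectra. Changing their relative weight cannot create a single new Fourier zero, but it can create exactly one new zero of the short-time Fourier transform.

### 3.1. The pair lies in $\mathcal F_g$

For $(u,j,x)\in\mathbb Z_a\times\mathbb Z_b\times K$, put
$$h_1(u,j,x)=\delta_0(j)\,1_{\mathbb Z_3\times\{0\}}(x),\qquad h_2(u,j,x)=e^{2\pi iu/a}\,\delta_1(j)\,1_{\{0\}\times\mathbb Z_q}(x).$$
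Their supports $S_1,S_2$ are disjoint, of sizes $3a$ and $qa$. The set $S=S_1\cup S_2$ contains $0$ and generates the group. The supports of $\hat h_1$ and $\hat h_2$ are
$$\{0\}\times\mathbb Z_b\times(\{0\}\times\mathbb Z_q)\quad\text{and}\quad\{1\}\times\mathbb Z_b\times(\mathbb Z_3\times\{0\}).$$
These are also disjoint, of sizes $qb$ and $3b$.

Regard the numbers $z_s=\overline{g(s)}$ as independent nonzero variables, and put $f_i=h_i/\bar g$. Then
$$R_i(k,\chi):=V_gf_i(k,\chi)=\sum_{s\in S_i}h_i(s)\overline{\chi(s)}\,\frac{z_{s-k}}{z_s}.$$
For $k\ne0$ the monomials in this sum are distinct, so $R_i(k,\chi)$ is a nonzero Laurent polynomial.

Let $k_0=(0,2,0)$, so that $S-k_0$ is disjoint from $S$. Let $\mathbf 1$ be the trivial character, and define
$$L_i=R_i(k_0,\mathbf 1),\qquad f=L_2f_1-L_1f_2 .$$
For almost every $g$ we have $L_1L_2\ne0$. Then $\|f\|_0=aM$, and $V_gf(0,\cdot)=L_2\hat h_1-L_1\hat h_2$ has exactly $N-bM$ zeros. Also $V_gf(k_0,\mathbf 1)=0$.

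We show that, for almost every $g$, there are no other zeros. Fix $(k,\chi)$ with $k\ne0$, write $R_i=R_i(k,\chi)$, and suppose that $L_2R_1=L_1R_2$ identically in $z$. It suffices to deduce $(k,\chi)=(k_0,\mathbf 1)$.

If $S-k\ne S-k_0$, choose $s\in(S-k_0)\setminus(S-k)$. The variable $z_s$ occurs in exactly one of $L_1,L_2$ and in neither of $R_1,R_2$, contradicting the identity. Hence $S-k=S-k_0$.

Now $L_1,L_2,R_1,R_2$ are nonzero linear forms in the variables $z_s$, $s\in S-k_0$, over the field $\mathbb C(z_s:s\in S)$. The forms $L_1,L_2$ are not proportional. By unique factorization, $R_1=\kappa L_1$ and $R_2=\kappa L_2$ for a single element $\kappa$ of this field. Add these equations and compare coefficients. With $h=h_1+h_2$ and $e=k-k_0$, we obtain
$$\frac{h(s+e)\overline{\chi(s+e)}}{z_{s+e}}=\kappa\,\frac{h(s)}{z_s}\qquad(s\in S).$$
So the monomials $z_s/z_{s+e}$, $s\in S$, are constant multiples of one another, which forces $e=0$. Then $\chi$ is constant on $S$, so $\chi=\mathbf 1$.

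Thus $V_gf$ has exactly $N-bM+1$ zeros for almost every $g$, and $(aM,bM-1)\in\mathcal F_g$.

### 3.2. A rigidity lemma

**Lemma 3.** *Let $q\geq11$ be prime, and let $(v_{ij})$ be a finite array of functions on $K=\mathbb Z_3\times\mathbb Z_q$. Put*
$$T_j=\bigcup_i\operatorname{supp}v_{ij},\qquad U_i=\bigcup_j\operatorname{supp}\hat v_{ij}.$$
*If $\sum_j|T_j|=\sum_i|U_i|=q+3$, then each row has at most one nonzero entry.*

*Proof.* Call the sets $\mathbb Z_3\times\{\eta\}\subseteq K$ *fibres*, and the sets $\{\xi\}\times\mathbb Z_q\subseteq\widehat K$ *lines*. For $v\neq0$, write $m=\|v\|_0$ and $u=\|\hat v\|_0$. Let $y$ be the number of fibres meeting $\operatorname{supp}v$. The *type* $d\in\{1,2,3\}$ of $v$ is the number of lines meeting $\operatorname{supp}\hat v$.

Let $w(\xi,\eta)$ be the Fourier transform of $v$ in the first variable only. Its support involves exactly $d$ values of $\xi$ and $y$ values of $\eta$. By Tao's inequality, each of the $y$ fibres contains at least $4-d$ points of $\operatorname{supp}v$. Likewise, each of the $d$ lines contains at least $q+1-y$ points of $\operatorname{supp}\hat v$. Therefore
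$$\begin{array}{lll}
\text{type 1:}& m=3y,& u\ge q+1-y;\\
\text{type 2:}& m\ge2y,& m+u\ge2q+2;\\
\text{type 3:}& m\ge y,& u\ge3(q+1-y)\ge 3(q+1-m).
\end{array}\tag{5}$$

Every nonzero entry of the array has $m,u\le q+3$. Since $mu\ge3q>2(q+3)$, it also has $m,u\ge3$. Delete all zero rows and columns. If only one column remains, we are done. Assume there are at least two.

*Case 1: there is one row.* The support sizes of the entries sum to $q+3$, and $|U_1|=q+3$. By (5), an entry of type 2 or 3 has $m\ge2q/3>(q+3)/2$, so there is at most one such entry. There is exactly one, because $3\nmid q+3$. Call it $v$, and let $m,y,w$ refer to $v$.

The other entries have type 1. Their support sizes sum to $3s$ for some $s\ge1$, and $m=q+3-3s$. Any one of them places at least $q+1-s$ points of $U_1$ on a single line $L$. So at most $s+2$ points of $U_1$ lie off $L$.

If $v$ has type 2, then $s+2\ge q+1-m/2$. This says $q+s\le5$, which is false. So $v$ has type 3, and
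$$s+2\ge2(q+1-y)\ge2(q+1-m)=6s-4 .$$
Hence $s=1$ and $m=y=q$.

There is thus exactly one other entry, and the support of its Fourier transform is all of $L$. The three points of $U_1\setminus L$ therefore belong to $\operatorname{supp}\hat v$. Since $v$ has type 3, one of them lies on a line $\{\xi_1\}\times\mathbb Z_q$ and two lie on another line $\{\xi_2\}\times\mathbb Z_q$.

As $m=y=q$, the function $v$ has exactly one nonzero value on each fibre. Hence $|w(\xi_1,\cdot)|=|w(\xi_2,\cdot)|$. The left side is constant, since $w(\xi_1,\cdot)$ is a multiple of a character. But $w(\xi_2,\cdot)=\alpha\psi+\beta\psi'$ with $\alpha\beta\ne0$ and distinct characters $\psi,\psi'$ of $\mathbb Z_q$. Its squared modulus is not constant, because $\psi\overline{\psi'}$ and $\overline\psi\psi'$ are distinct nontrivial characters when $q$ is odd. So Case 1 cannot occur.

*Case 2: there are at least two rows.* Each $T_j$ and each $U_i$ has at least $3$ elements, and hence at most $q$. By (5), no entry has type 2. Also by (5), an entry of type 1 has $u\ge2q/3+1$, and an entry of type 3 has $m\ge2q/3+1$.

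Since $2q/3+1>(q+3)/2$, all type 1 entries lie in one row, and all type 3 entries lie in one column. Label these row 1 and column 2. Then $v_{21}=0$. As no row or column is zero, $v_{11}$ has type 1 and $v_{22}$ has type 3.

Let $m,u,y$ refer to $v_{11}$, and $m',u',y'$ to $v_{22}$. The hypothesis and (5) give
$$3y+m'\le q+3,\qquad (q+1-y)+u'\le q+3,\qquad m'\ge q+1-u'/3 .$$
Thus $3y\le2+u'/3\le2+(y+2)/3$, so $y=1$. It follows that $(m,u)=(3,q)$ and $(m',u')=(q,3)$. By (5), $y'=q$.

These two entries exhaust both sums in the hypothesis. So the array is $2\times2$, the set $U_1$ is a line, and $T_2=\operatorname{supp}v_{22}$ meets each fibre exactly once. A nonzero $v_{12}$ would have type 1, so $T_2$ would contain a whole fibre. Hence $v_{12}=0$, and the array is diagonal. ∎

### 3.3. The pair does not lie in $\mathcal F$

Suppose that $\|f\|_0=aM$ and $\|\hat f\|_0=bM-1$. For $i\in\mathbb Z_a$, $j\in\mathbb Z_b$ and $x\in K$, let $v_{ij}(x)$ be the $i$-th Fourier coefficient of $f(\cdot,j,x)$. Define $T_j,U_i$ as in Lemma 3, and put $A=\sum_j|T_j|$ and $B=\sum_i|U_i|$.

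The function $f(\cdot,j,x)$ is nonzero exactly when $x\in T_j$. Hence $M\le A\le aM$.

The function $\hat f(i,\cdot,\xi)$ is the Fourier transform on $\mathbb Z_b$ of $j\mapsto\hat v_{ij}(\xi)$. It is nonzero exactly when $\xi\in U_i$. Hence $bM-1\le bB$, so $B\ge M$.

The array has at most $A$ nonzero columns and at most $B$ nonzero rows. Tao's inequality on $\mathbb Z_b$ and on $\mathbb Z_a$ therefore gives
$$bM-1\ge B(b+1-A),\qquad aM\ge A(a+1-B).$$
If $B\ge M+1$, the first right side is at least $(M+1)(b-aM)>bM$, a contradiction. So $B=M$. If $A\ge M+1$, the second right side is at least $aM+a+1-M^2>aM$, again a contradiction. So $A=M$.

By Lemma 3, for each $\xi\in U_i$ the function $j\mapsto\hat v_{ij}(\xi)$ has exactly one nonzero value. Its Fourier transform has no zeros. Hence $\|\hat f\|_0=bB=bM$, a contradiction. This proves Theorem B. ∎

## 4. Proof of Theorem C

### 4.1. The lower bound

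The lower bound uses only that the time-frequency shifts are unitary and orthogonal for the trace inner product. Perturbing a dependence relation is a standard device for locally linearly dependent operators (compare [BS]). We combine it with a trace computation on a tangent space, similar to the incoherence estimate of Gross [Gr].

**Proposition 4.** *Let $W_1,\dots,W_n$ be unitary $N\times N$ matrices with $\operatorname{tr}(W_i^*W_j)=0$ for $i\ne j$. If $W_1z,\dots,W_nz$ are linearly dependent for every $z\in\mathbb C^N$, then*
$$N\le\frac{2n(n-1)}{n+1}=2n-4+\frac4{n+1}. \tag{6}$$

*Proof.* The right side increases with $n$, so we may assume that the family is minimal with this property. Then $n\ge2$, and the set $\Omega$ of $z$ for which $W_1z,\dots,W_{n-1}z$ are independent is nonempty and open. For $z\in\Omega$ there is a unique matrix
$$A(z)=W_n+\sum_{i<n}a_i(z)W_i\qquad\text{with}\qquad A(z)z=0 .$$
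The $a_i$ are holomorphic by Cramer's rule, and $A(z)\neq0$ by orthogonality. Choose $z_0\in\Omega$ at which the rank of $A(z)$ is maximal. Put $A=A(z_0)$ and $r=\operatorname{rank}A\ge1$.

For $y\in\mathbb C^N$, let $B_y=\frac{d}{dt}A(z_0+ty)\big|_{t=0}$. These matrices form a linear subspace $\mathcal B$ of $\operatorname{span}(W_1,\dots,W_{n-1})$. Differentiating $A(z)z=0$ gives $B_yz_0=-Ay$. So $\mathcal Bz_0$ is the range of $A$, and
$$r\le\dim\mathcal B\le n-1 .$$
Since $A\notin\mathcal B$, the space $\mathcal T=\mathcal B\oplus\mathbb CA$ has dimension at least $r+1$.

Let $P$ and $Q$ be the orthogonal projections onto the range of $A$ and onto $(\ker A)^\perp$. Write matrices in $2\times2$ block form, using $P$ in the target and $Q$ in the source. The only nonzero block of $A$ is the invertible $r\times r$ block $A_{11}$.

For small $t$, the matrix $A(z_0+ty)$ has rank at most $r$, so the Schur complement of its upper left block vanishes. That complement equals $t(B_y)_{22}+O(t^2)$. Hence $B_{22}=0$ for every $B\in\mathcal T$.

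Give $\mathcal A=\operatorname{span}(W_1,\dots,W_n)$ the Hilbert–Schmidt norm, and consider the positive semidefinite Hermitian form
$$\Phi(B)=\|PB\|^2+\|BQ\|^2\qquad(B\in\mathcal A).$$
We compute its trace in two ways. The matrices $W_i/\sqrt N$ form an orthonormal basis of $\mathcal A$, and $\Phi(W_i)=2r$ by unitarity. So $\operatorname{tr}\Phi=2rn/N$.

On the other hand, $\Phi(B)=\|B\|^2+\|B_{11}\|^2\ge\|B\|^2$ for $B\in\mathcal T$, and $\Phi(A)=2\|A\|^2$. Extend $A/\|A\|$ to an orthonormal basis of $\mathcal T$, and then of $\mathcal A$. This gives $\operatorname{tr}\Phi\ge r+2$. Therefore
$$\frac{2n}N\ge1+\frac2r\ge\frac{n+1}{n-1},$$
which is (6). ∎

If $N\ge4$, then (6) forces $n\ge4$, and hence $N\le2n-4$. The operators $\pi(k,\chi)$ are unitary and pairwise trace-orthogonal. So any family of fewer than $N/2+2$ of them gives independent vectors for some window, and hence for almost every window. There are finitely many such families, so $\operatorname{sp}(G)\ge N/2+2$.

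For $N=2,3$ the group is cyclic, and Theorem A gives $\operatorname{sp}(G)=N+1\geq N/2+2$.

### 4.2. Sharpness

Up to sign, the time-frequency shifts of $\mathbb Z_2$ are $I$ and the pairwise anticommuting matrices
$$X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Those of $\mathbb Z_2^d$ are their $d$-fold tensor products. Each of these is symmetric or antisymmetric.

**The groups $\mathbb Z_2^d$, $1\le d\le4$.** We use the classical Hurwitz identities underlying the Hopf maps. Let $m=2^{d-1}$ and $L_0=I_m$. Choose $L_1,\dots,L_{m-1}$ as follows:

- for $m=2$, take $J$;
- for $m=4$, take $J\otimes I$, $X\otimes J$ and $Z\otimes J$;
- for $m=8$, take $J\otimes J\otimes J$ and the three cyclic permutations of each of $I\otimes X\otimes J$ and $I\otimes Z\otimes J$.

In each case the listed matrices are real, orthogonal, antisymmetric and pairwise anticommuting. Hence $L_i^TL_j$ is antisymmetric whenever $i\ne j$. For $x\in\mathbb R^m$, the $m$ vectors $L_ix$ are therefore mutually orthogonal, each of length $|x|$. The same holds for the vectors $L_i^Tx$.

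Consider the $m$ shifts $H_0=X\otimes I_m$ and $H_i=J\otimes L_i$ for $1\le i<m$. They act by $H_i(x,y)=(L_i^Ty,\,L_ix)$. For a real window $g=(x,y)$, put $c_i=y\cdot L_ix=x\cdot L_i^Ty$. Orthogonal expansion gives
$$\sum_{i=0}^{m-1}c_iH_ig=(|y|^2x,\ |x|^2y)=\frac{|x|^2+|y|^2}{2}\,g+\frac{|y|^2-|x|^2}{2}\,(Z\otimes I_m)g .$$
So these $m+2$ distinct shifts give dependent vectors for every real window. Their maximal minors are polynomials in $g$, so the same holds for every complex window. Thus $\operatorname{sp}(\mathbb Z_2^d)\le m+2=N/2+2$.

**The groups $\mathbb Z_2^d\times\mathbb Z_{k-2}$, $k=2^d\ge4$.** Here $N=k(k-2)$. View a window as a $k\times(k-2)$ matrix $g$. The shifts of $\mathbb Z_2^d$ act on $g$ by left multiplication. They form a basis of the $k\times k$ matrices, so exactly $k(k-1)/2$ of them are antisymmetric, and these span all antisymmetric matrices.

There are independent vectors $u,v\in\mathbb C^k$ with $u^Tg=v^Tg=0$. The nonzero antisymmetric matrix $uv^T-vu^T$ annihilates $g$. Hence
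$$\operatorname{sp}(G)\le\frac{k(k-1)}2=\frac{N+1+\sqrt{N+1}}2 .$$
This completes the proof of Theorem C. ∎

Two questions are not settled here: the exact value of $\operatorname{sp}(G)$ for the remaining non-cyclic groups, and the classification of those $N$ for which $\mathcal F_g=\mathcal F$ for almost every $g$.
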